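\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ba}{{\mathbf a}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\begin{document}

\title[The product identity for developed systems]{An Elementary Proof of the Product Identity for Developed Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,\dots,f_{n+1}$ be Laurent polynomials in $n$ variables, and let $\Pi^{[i]}$ be the product of $f_i$ over the common zeros of the others in $(\C^*)^n$. Khovanskii and Monin computed $\Pi^{[i]}/\Pi^{[j]}$, sign included, when both systems involved are developed. We give a short self-contained proof of their identity and deduce their signed Poisson formula. The proof needs no toric compactifications, Grothendieck cycles or reciprocity laws. It reduces the identity to counting the zeros of a piecewise linear map of $\R^n$.
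\end{abstract}

\maketitle

\section{Introduction.}

By a polyhedron we mean the convex hull of a finite nonempty subset of $\Z^n$. For a polyhedron $P$ and $v\in\R^n$, let $P^v$ be the face on which $\langle\cdot,v\rangle$ is maximal. Polyhedra $P_1,\dots,P_n$ are {\it developed} if for every $v\neq0$ one of the faces $P_l^v$ is a point. A collection $\Delta=(\Delta_1,\dots,\Delta_{n+1})$ is {\it $i$-developed} if the polyhedra $\Delta_r$, $r\ne i$, are developed.

Put $S_r=\Delta_r\cap\Z^n$. Let $\Omega$ be the set of tuples $f=(f_1,\dots,f_{n+1})$, where $f_r=\sum_{a\in S_r}c_{r,a}z^a$ has nonzero coefficients at the vertices of $\Delta_r$. For $i$-developed $\Delta$, let $\Pi^{[i]}(f)$ be the product of the values of $f_i$ at the roots in $(\C^*)^n$ of the system
\begin{equation}\label{sys}
f_r=0\qquad(r\neq i),
\end{equation}
counted with multiplicities. The main theorem of Khovanskii and Monin \cite[Theorem 12]{KM} says that if $\Delta$ is $i$-developed and $j$-developed, $i<j$, then
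\begin{equation}\label{main}
\Pi^{[i]}=\Pi^{[j]}\prod_A\,[f_1,\dots,f_{n+1}]_A^{(-1)^{n+i+j}k_A^{i,j}}.
\end{equation}
Here $A$ runs over the vertices of $\Delta_1+\dots+\Delta_{n+1}$, the integer $k_A^{i,j}$ is a combinatorial coefficient (sec.~3), and the bracket is a Parshin symbol (sec.~4).

The proof in \cite{KM} rests on two substantial results. One is the homological relation of Gelfond and Khovanskii \cite{GKh} between Grothendieck cycles and cycles at the vertices, which is obtained from toric compactifications. The other is the topological form of the Parshin reciprocity laws \cite{Kh2}. When $f_i$ is a monomial, (\ref{main}) is Khovanskii's formula for the product of roots \cite{Kh1}. Soprounov \cite{Sop} derived that formula from Parshin's laws on toroidal varieties.

Our proof of (\ref{main}) uses only continuity of roots, unique factorization of polynomials, and the degree of a map of $\R^n$. The closest earlier argument is that of \cite{Kh1}, from which we take the plan of degenerating to binomial systems. Lemma~\ref{symbol} below is known from that work, and Lemma~\ref{degen} is the polyhedral homotopy of Huber and Sturmfels \cite{HS}. We prove both. Related methods were applied to the extreme coefficients of resultants in \cite{St} and \cite{AE}.

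We add two observations. First, although $\Pi^{[i]}$ and $\Pi^{[j]}$ need not be monomials, one of them divides the other, so their ratio is still determined by its asymptotics. Second, the binomial contributions to both products are counted, with the correct signs, by the zeros of the same piecewise linear maps. The degrees of these maps can be read off at infinity, so no combinatorics of subdivisions is needed.

We begin by illustrating the mechanism in one variable. The identity (\ref{main}) is proved in sec.~3--6. In sec.~7 we deduce the signed Poisson formula \cite[Theorems 13 and 20]{KM}.

\section{The identity in dimension one.}

This section is only an illustration. For $n=1$ the symbol is
$$[c_1z^{e_1},c_2z^{e_2}]=(-1)^{e_1e_2}c_1^{-e_2}c_2^{e_1}.$$
Let the coefficients of $f_1,f_2$ be generic powers of a large number $t$. As $|z|$ grows from $0$ to $\infty$, the pair $(m_1,m_2)$ of largest terms of $f_1,f_2$ changes one term at a time. When $m_2$ gives way to $m_2'$, some roots of $f_2$ are close to those of $m_2+m_2'$. By the Vieta formula they contribute asymptotically $[m_1,m_2]/[m_1,m_2']$ to $\Pi^{[1]}$. Likewise, a change from $m_1$ to $m_1'$ contributes $[m_1,m_2]/[m_1',m_2]$ to $1/\Pi^{[2]}$.

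The product of these contributions telescopes to the symbol of the lowest terms divided by the symbol of the highest terms, as (\ref{main}) predicts. In higher dimensions the degree of a map takes the place of telescoping.

\section{Combinatorial coefficients.}

\subsection{Definition.}
Let $P_1,\dots,P_n$ be developed, and let $P=P_1+\dots+P_n$. If some $P_l$ is a point, all combinatorial coefficients are zero. Assume that no $P_l$ is a point. Then $\dim P=n$, since a nonzero $v$ constant on $P$ would have $P_l^v=P_l$ for all $l$.

Let $Z_l$ be the union of the faces $P^v$ for which $P_l^v$ is a point. The union of the sets $Z_l$ is $\partial P$, and their intersection is the set of vertices of $P$. Define the {\it characteristic map} $h:P\to\R^n_+$ by $h_l(y)=\operatorname{dist}(y,Z_l)$. The {\it combinatorial coefficient} $k_A$ of a vertex $A$ is the local degree of $h:(\partial P,A)\to(\partial\R^n_+,0)$. A map of manifolds with boundary has the same degree as its boundary map. So $k_A$ is also the degree of $h$, restricted to a neighborhood of $A$ in $P$, over a small vector with positive coordinates. We use this second description, which also covers $n=1$.

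If $\Delta$ is $i$-developed and $j$-developed, then $\Delta_i+\Delta_j$, followed by the other $\Delta_r$ in increasing order of $r$, is a developed collection. Indeed, if $v\ne0$ and no $\Delta_r^v$ with $r\neq i,j$ is a point, then both $\Delta_i^v$ and $\Delta_j^v$ are points. The coefficients of this collection are the numbers $k_A^{i,j}$.

\subsection{A dual description.}
We keep the assumption that no $P_l$ is a point. The map $H$ in the next proof is modelled on the normal maps of complementarity theory \cite{Rob}.

\begin{Lemma}\label{degree}
Let $p_l\in P_l$ and $A=p_1+\dots+p_n$. Let $\psi:\R^n\to\R^n$ be continuous and positively homogeneous of degree one, and suppose that
\begin{equation}\label{signs}
\psi_l(x)\geq0\iff p_l\in P_l^x,\qquad \psi_l(x)>0\iff P_l^x=\{p_l\}.
\end{equation}
Then $\psi$ vanishes only at $0$. Its degree is $(-1)^nk_A$ if $A$ is a vertex of $P$, and is $0$ otherwise.
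\end{Lemma}

\begin{proof}
If $\psi(x)=0$, then no $P_l^x$ is a point, so $x=0$. If all $\psi_l(x)$ are positive, then $P^x=\{A\}$. So if $A$ is not a vertex, $\psi$ misses the open positive octant and has degree $0$.

Let $A$ be a vertex, and let $B$ be a ball centered at $A$ which meets only the faces of $P$ containing $A$. For $u\in B$ let $y$ be the point of $P$ nearest to $u$, and put
$$x=u-y,\qquad H(u)=\psi(x)-h(y).$$
The map $H$ is continuous. We have $y\in B\cap P^x$, so $A\in P^x$ and all $\psi_l(x)\ge0$. If $\psi_l(x)>0$, then $y\in Z_l$, so $h_l(y)=0$. Thus $\psi(x)$ and $h(y)$ are the positive and the negative part of the vector $H(u)$. In particular $H$ vanishes only at $A$. We compute its local degree there in two ways.

All coordinates of $H(u)$ are positive exactly when all coordinates of $\psi(u-A)$ are, because either condition forces $y=A$ and $H(u)=\psi(u-A)$. Over a small positive vector the degree is therefore $\deg\psi$.

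All coordinates of $H(u)$ are negative exactly when $y$ is interior to $P$. In that case $u=y$ and $H(u)=-h(u)$. Over a small negative vector the degree is therefore $(-1)^nk_A$.
\end{proof}

\section{Parshin symbols and binomial systems.}

Consider monomials $u_r=c_rz^{e_r}$, $1\le r\le n+1$, with $c_r\in\C^*$ and $e_r\in\Z^n$. Put $d_r=\det(e_1,\dots,\hat e_r,\dots,e_{n+1})$. By Cramer's rule,
\begin{equation}\label{cramer}
\sum_r(-1)^rd_re_r=0.
\end{equation}
Define $D=D(e_1,\dots,e_{n+1})\in\F_2$ as follows. If the $e_r$ have rank less than $n$ modulo $2$, then $D=0$. Otherwise $D=1+\sum\lambda_r$, where $\sum\lambda_re_r=0$ is the only nontrivial relation modulo $2$. By (\ref{cramer}), $\lambda_r\equiv d_r$. The {\it Parshin symbol} is
$$[u_1,\dots,u_{n+1}]=(-1)^D\prod_r c_r^{(-1)^rd_r}.$$
A vertex $A$ of $\sum\Delta_r$ is uniquely a sum of points $A_r\in\Delta_r$, and these are vertices. The symbol of the terms $c_{r,A_r}z^{A_r}$ is denoted by $[f_1,\dots,f_{n+1}]_A$.

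\begin{Lemma}\label{symbol}
The symbol is multiplicative in each argument, and a transposition of arguments inverts it. If $d_1\ne0$, the product of $u_1$ over the roots of $u_2=\dots=u_{n+1}=-1$ equals $[u_1,\dots,u_{n+1}]^{-\sgn d_1}$.
\end{Lemma}

\begin{proof}
Let $K=\{\sigma\in\F_2^n:\langle e_r,\sigma\rangle=0\text{ for }r\geq2\}$ and $N=\sum_{\sigma\in K}\langle e_1,\sigma\rangle$. We claim that in $\F_2$
\begin{equation}\label{parity}
D=N+d_2+\dots+d_{n+1}.
\end{equation}
Note that $N$ is the parity of the number of preimages of $(1,0,\dots,0)$ under the linear map $\sigma\mapsto(\langle e_r,\sigma\rangle)_r$. If its rank is less than $n$, all terms of (\ref{parity}) vanish. Otherwise the map is a bijection onto the hyperplane $\sum d_ry_r=0$, so $N=1+d_1$. This proves (\ref{parity}).

By (\ref{parity}), $D$ is additive in $e_1$. Being symmetric, it is additive in each $e_r$. The other factor of the symbol is $\exp(-\det M)$, where $M$ has rows $(\log c_r,e_r)$. This gives the first assertion.

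If $d_1\neq0$, the roots form a coset $\zeta G$ of a subgroup $G\subset(\C^*)^n$ of order $|d_1|$. In $\prod_{g\in G}g^{e_1}$, cancelling $g$ against $g^{-1}$ leaves only the elements $g=(-1)^\sigma$ with $\sigma\in K$. So the product of $u_1$ over the roots is $(-1)^Nu_1(\zeta)^{|d_1|}$. On the other hand, by (\ref{cramer}) we may replace each $c_r$ in the symbol by $u_r(\zeta)$. By (\ref{parity}) the symbol then becomes $(-1)^Nu_1(\zeta)^{-d_1}$.
\end{proof}

\section{Products over roots.}

\subsection{Divisibility.}
Let $\mathcal O$ be the ring of regular functions on $\Omega$. It is the polynomial ring in the $c_{r,a}$ with the vertex coefficients inverted, so it has unique factorization.

\begin{Lemma}\label{divide}
If $\Delta$ is $i$-developed, then $\Pi^{[i]}$ is a nonzero element of $\mathcal O$. If $\Delta$ is also $j$-developed, then one of $\Pi^{[i]}$, $\Pi^{[j]}$ divides the other in $\mathcal O$.
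\end{Lemma}

\begin{proof}
While $f$ stays in a compact subset of $\Omega$, the roots of (\ref{sys}) stay in a compact subset of $(\C^*)^n$. Otherwise, along some sequence of roots, the vector $(\log|z_1|,\dots,\log|z_n|)$ would tend to infinity with a limiting direction $v$. For some $r\ne i$ the face $\Delta_r^v$ is a vertex. The corresponding term of $f_r$ would eventually exceed the sum of the others in modulus, which is impossible at a root.

So the roots form a compact affine variety, that is, a finite set. The multiplicity of an isolated root is conserved under perturbation, so the number of roots is constant and $\Pi^{[i]}$ is continuous on $\Omega$. Being symmetric in the roots, $\Pi^{[i]}$ is a rational function of the $c_{r,a}$, defined over $\Q$. It has no poles in $\Omega$, so it lies in $\mathcal O$. It is nonzero because a generic $f_i$ has no zeros in a given finite set.

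Both products vanish exactly on the set $X\subset\Omega$ of tuples with a common root. This set is the projection of $\{(f,z):f_1(z)=\dots=f_{n+1}(z)=0\}$, a Zariski open subset of a vector bundle over $(\C^*)^n$. So $X$ is irreducible or empty. Hence, up to units, the two products are nonnegative powers of the same irreducible element.
\end{proof}

\subsection{Degeneration to binomial systems.}
Fix real numbers $w_{r,a}$, $a\in S_r$, linearly independent over $\Q$. For $t>1$ put
$$m_{r,a}=t^{w_{r,a}}z^a,\qquad f_r^t=\sum_{a\in S_r}m_{r,a},\qquad L_{r,a}(x)=w_{r,a}+\langle a,x\rangle .$$
Write $t^x=(t^{x_1},\dots,t^{x_n})$. If $|z|=t^x$ coordinatewise, then $|m_{r,a}|=t^{L_{r,a}(x)}$. We say that $a\in S_r$ is {\it leading} at $x$ if it maximizes $L_{r,a}(x)$ over $S_r$.

The choice of $w$ has the following consequence.

\smallskip
$(*)$ {\it Fix $a_r\in S_r$ for each $r$. If several equations $L_{r,a_r}(x)=L_{r,b}(x)$, indexed by distinct pairs $(r,b)$ with $b\ne a_r$, have a common solution, then their vectors $a_r-b$ are linearly independent.}
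\smallskip

\noindent Indeed, a rational relation among these vectors would give the same relation among the numbers $w_{r,a_r}-w_{r,b}$.

Call $x\in\R^n$ an {\it $i$-point} if each $S_r$ with $r\ne i$ has at least two leading elements at $x$. By $(*)$, each such $S_r$ then has exactly two, say $a_r$ and $b_r$, while $S_i$ has exactly one, say $a_i$. Moreover the $n$ vectors $a_r-b_r$ are independent. So there are finitely many $i$-points, and none is a $j$-point for $j\neq i$. Let $E_x$ be the product of $m_{i,a_i}$ over the roots of the binomial system
\begin{equation}\label{bin}
m_{r,a_r}/m_{r,b_r}=-1\qquad(r\ne i).
\end{equation}
We write $F\sim G$ if $F/G\to1$ as $t\to\infty$.

\begin{Lemma}\label{degen}
For $i$-developed $\Delta$ we have $\Pi^{[i]}(f^t)\sim\prod_xE_x$, where $x$ runs over the $i$-points.
\end{Lemma}

\begin{proof}
Let $x$ be an $i$-point. Substitute $z=t^x\zeta$ and divide $f_r^t$ by $t^{L_{r,a_r}(x)}$. As $t\to\infty$, the result tends to $\zeta^{a_r}+\zeta^{b_r}$ for $r\ne i$, and to $\zeta^{a_i}$ for $r=i$. The limit system is (\ref{bin}) written in the variable $\zeta$, and its roots are simple. By the implicit function theorem each of them is the limit of exactly one root of the rescaled system (\ref{sys}), also simple. The product of $f_i^t$ over these roots is $\sim E_x$. For large $t$, different $i$-points give different roots $z$.

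Suppose that there are further roots $z(t)$ for a sequence $t\to\infty$, and write $|z(t)|=t^{x(t)}$. Passing to a subsequence, we may assume that for each $r\ne i$ the two largest terms of $f_r^t(z(t))$ have fixed exponents $a_r,b_r$. The terms add up to zero, so the ratio of the two largest moduli is at most $|S_r|$. Hence the affine map $(L_{r,a_r}-L_{r,b_r})_{r\neq i}$ takes the value $O(1/\log t)$ at $x(t)$. Its image is closed, so it has a zero $x$, and by $(*)$ it is invertible. Therefore $x(t)-x=O(1/\log t)$.

It follows that $a_r,b_r$ are leading at $x$, so $x$ is an $i$-point. It also follows that $t^{-x}z(t)$ stays in a compact subset of $(\C^*)^n$, so a subsequence converges to a root of the limit system. Along this subsequence $z(t)$ is eventually one of the roots already found, a contradiction.
\end{proof}

\section{The identity for two developed subsystems.}

\begin{Theorem}\label{thm}
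If $\Delta$ is $i$-developed and $j$-developed, $i<j$, then $(\ref{main})$ holds everywhere on $\Omega$.
\end{Theorem}

\begin{proof}
Moving $f_i,f_j$ to the first two places raises each symbol to the power $(-1)^{i+j+1}$. So we may assume that $i=1$ and $j=2$. Put
$$(P_1,\dots,P_n)=(\Delta_1+\Delta_2,\Delta_3,\dots,\Delta_{n+1}),\qquad k_A=k_A^{1,2}.$$
If some $P_l$ is a point, each of the two systems contains a monomial equation, and both sides of (\ref{main}) equal $1$. Assume that no $P_l$ is a point.

For $\ba=(a_1,\dots,a_{n+1})\in S_1\times\dots\times S_{n+1}$ put $[\ba]=[m_{1,a_1},\dots,m_{n+1,a_{n+1}}]$, and define $\psi_\ba:\R^n\to\R^n$ by
$$\psi_\ba=\bigl(\min(\varphi_1,\varphi_2),\varphi_3,\dots,\varphi_{n+1}\bigr),\qquad
\varphi_r=\min_{b\in S_r\setminus\{a_r\}}(L_{r,a_r}-L_{r,b}).$$
An empty minimum is $+\infty$. This can occur only for one of $\varphi_1,\varphi_2$, so $\psi_\ba$ is finite.

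The zeros of $\psi_\ba$ are exactly the $1$-points and $2$-points at which all $a_r$ are leading. Near such an $i$-point $x$, the map $\psi_\ba$ coincides with $(L_{r,a_r}-L_{r,b_r})_{r\ne i}$. So its index at $x$ is
$$\ind_x\psi_\ba=\varepsilon,\qquad\text{where }\varepsilon=\sgn\det(a_r-b_r)_{r\ne i}.$$
Put $u_r=m_{r,a_r}/m_{r,b_r}$. Lemma~\ref{symbol} gives
\begin{align*}
E_x&=[m_{1,a_1},u_2,u_3,\dots,u_{n+1}]^{-\varepsilon}&&\text{if $x$ is a $1$-point,}\\
E_x^{-1}&=[u_1,m_{2,a_2},u_3,\dots,u_{n+1}]^{-\varepsilon}&&\text{if $x$ is a $2$-point.}
\end{align*}
Expand the right side by multiplicativity. We get $2^n$ factors, one for each tuple $\ba'$ of elements leading at $x$. Exchanging $a_r$ and $b_r$ reverses the sign of both the exponent and the index. So in either case the right side is $\prod_{\ba'}[\ba']^{-\ind_x\psi_{\ba'}}$. Multiply over all $x$. The indices of the zeros of a map add up to its degree, so Lemma~\ref{degen} gives
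\begin{equation}\label{asym}
\frac{\Pi^{[1]}(f^t)}{\Pi^{[2]}(f^t)}\sim\prod_\ba[\ba]^{-\deg\psi_\ba}.
\end{equation}

Let $\psi$ be the map defined like $\psi_\ba$, but with all $w_{r,a}$ replaced by $0$. It is positively homogeneous and satisfies (\ref{signs}) with $(p_1,\dots,p_n)=(a_1+a_2,a_3,\dots,a_{n+1})$. By Lemma~\ref{degree} it vanishes only at $0$, so $|\psi(x)|\geq\delta|x|$ for some $\delta>0$. The difference $\psi_\ba-\psi$ is bounded, so the two maps have the same degree on a large sphere. Thus $\deg\psi_\ba=(-1)^nk_A$ if $A=\sum a_r$ is a vertex, and $\deg\psi_\ba=0$ otherwise. Now (\ref{asym}) says that the function
$$\Phi=\frac{\Pi^{[1]}}{\Pi^{[2]}}\prod_A[f_1,\dots,f_{n+1}]_A^{(-1)^nk_A}$$
satisfies $\Phi(f^t)\to1$.

By Lemma~\ref{divide}, either $\Phi$ or $1/\Phi$ is a Laurent polynomial $\sum g_\alpha c^\alpha$ in the coefficients. So $\sum g_\alpha t^{\langle\alpha,w\rangle}\to1$. The exponents $\langle\alpha,w\rangle$ are distinct, so $g_0=1$, and $g_\alpha=0$ whenever $\langle\alpha,w\rangle>0$. The same argument with $-w$ in place of $w$ removes the remaining terms. Hence $\Phi=1$. Both sides of (\ref{main}) are regular on $\Omega$, so they agree everywhere.
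\end{proof}

\section{Completely developed systems and the resultant.}

The collection $\Delta$ is {\it completely developed} if it is $r$-developed for every $r$. Let $\mu_r$ be the number of roots of the system with $f_r$ omitted. The {\it resultant} $R_\Delta$ is the polynomial in the $c_{r,a}$ determined up to sign by the following properties (see \cite[sec.~13.1]{KM}). Its coefficients are coprime integers. It is homogeneous of degree $\mu_r$ in the coefficients of $f_r$. Its zero set is the closure of the set of tuples with a common root in $(\C^*)^n$ if that closure is a hypersurface, and otherwise $R_\Delta=\pm1$.

\begin{Corollary}[signed Poisson formula]
Let $\Delta$ be completely developed.

1) There are signs $s_r$, and Laurent monomials $M_r$ in the vertex coefficients of the polynomials other than $f_r$, such that
$$s_1M_1\Pi^{[1]}=\dots=s_{n+1}M_{n+1}\Pi^{[n+1]}.$$
The monomials are unique, and the signs are unique up to a common factor. For $i<j$ we have $s_is_j=\prod_A(-1)^{k_A^{i,j}D(A_1,\dots,A_{n+1})}$.

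2) The common value $R$ of these expressions is $\pm R_\Delta$.
\end{Corollary}

\begin{proof}
1) This deduction follows \cite{KM}. By Theorem~\ref{thm}, $\Pi^{[1]}=s_rQ_r\Pi^{[r]}$ for some signs $s_r$ and monomials $Q_r$ in the vertex coefficients. Let $q_r$ be the part of $Q_r$ involving the coefficients of $f_r$, and take $M_r=Q_r/(q_1\cdots q_{n+1})$. For a second solution, the ratio $s_r'M_r'/(s_rM_r)$ is the same for all $r$ and does not involve $f_r$, so it is $\pm1$. The value of $s_is_j$ is read off from (\ref{main}).

2) As a function of $f_r$ alone, $R$ is a nonzero multiple of a product of $\mu_r$ linear forms $f_r\mapsto f_r(z)$. This holds for every $r$, so the Laurent polynomial $R$ is a polynomial with the same degrees as $R_\Delta$.

If some $\Delta_r$ is a point, then $\mu_{r'}=0$ for $r'\ne r$. Both polynomials are then multiples of the $\mu_r$-th power of the only coefficient of $f_r$. Otherwise each of the linear forms involves at least two coefficients, so no $c_{r,a}$ divides $R$. The zero set of $R$ is then the closure of the irreducible set $X$ from Lemma~\ref{divide}, which in this case is nonempty and dense among all tuples with a common root. In both cases $R$ is proportional to $R_\Delta$.

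It remains to show that the coefficients of $R$ are coprime integers. For a prime $p$, give a polynomial in the $c_{r,a}$ over $\Q$ the least $p$-adic order of its coefficients. Extend this valuation $\nu$ to the algebraic closure of the field $\Q(c)$ generated by the $c_{r,a}$. Every root $z$ of (\ref{sys}) in the torus over this closure has $\nu(z_1)=\dots=\nu(z_n)=0$. Otherwise, since the system is developed, one of its equations would have a single term of least valuation. Hence $\nu(R)\ge0$ for every $p$, and $R$ has integer coefficients. Finally, Lemmas~\ref{symbol} and~\ref{degen} give $R(f^t)\sim\pm t^\beta$ for some real $\beta$, so one of these coefficients is $\pm1$.
\end{proof}

\end{document}
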